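\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PG}{\textsc{PricedGreedy}}
\newcommand{\RG}{\textsc{RepricedGreedy}}
\newcommand{\PS}{\textsc{Priced-Streaming}}
\newcommand{\Build}{\textsc{Build-Solution}}

\title{The Power of Prices in Submodular Maximization:\\
Ratio $p+O(1)$ for Every $p$-System, Offline and in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a non-negative submodular function can be maximized over an arbitrary $p$-system to within a factor of $p+O(1)$, both offline and in a single pass over a randomly ordered stream. Both algorithms run the greedy algorithm several times and charge prices for the elements it selects.

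Offline, we present \RG, a deterministic algorithm with approximation ratio $p+2+1/p+\eps$. Such a ratio was known only for the subclass of $p$-extendible systems. For general $p$-systems the best ratio was $p+O(\sqrt p)$, and it was open whether the $\sqrt p$ term is necessary.

In the streaming setting, we present \PS, which achieves ratio $p+O(1)$ in polynomial time using $O(kp^5\log k)$ memory, where $k$ is the size of the largest feasible set. The best previous polynomial-time ratio in this setting was about $1.58p$, even for linear objectives.

Both ratios are optimal up to an additive constant. We also raise the known hardness from about $p+1/2$ to $p+1$, already for $p$-extendible systems.
\end{abstract}

\section{Introduction}

Submodular functions model diminishing returns, and maximizing them under constraints is a basic task in summarization, recommendation and experimental design. Objectives that reward diversity are often non-monotone, and constraints often combine several requirements. The most general standard class of constraints for this problem is the class of $p$-systems. It contains matroid intersections, $p$-matchoids and $p$-extendible systems.

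For monotone objectives, the greedy algorithm has been known since 1978 to give a $(p+1)$-approximation on every $p$-system~\cite{FNW78}. For non-monotone objectives it can fail completely. Harshaw, Kazemi, Feldman and Karbasi~\cite{HKFK22} showed that on $p$-extendible systems there is a simple remedy: greedy on a random sample of the ground set has ratio $(p+1)^2/p$. They also used subsampling to design a streaming algorithm for $p$-matchoids. Neither analysis extends to general $p$-systems, and for this class two questions have remained open.
\begin{itemize}
\item \emph{Offline}, a sequence of works reduced the ratio from about $3p$ to $p+O(\sqrt p)$. Feldman, Harshaw and Karbasi~\cite{FHK23} ask whether the $\sqrt p$ term is necessary.
\item \emph{In one pass}, an adversarial order forces ratio $\Omega(p^2)$ on algorithms that store elements explicitly~\cite{BFLS26}. Under a random order, polynomial-time algorithms achieve about $2p$~\cite{BFLS26} and $\frac{e}{e-1}p$~\cite{Agg26}. Aggarwal~\cite{Agg26} asks for the best coefficient of $p$.
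\end{itemize}

In this paper we answer both questions using \emph{prices}. Suppose that greedy must pay for each element it selects, and ranks elements by marginal gain minus price. In the analysis, a unit of price placed on an optimal element costs us at most one unit. A unit of price that is actually paid by the greedy solution earns us about $p$ units. Both algorithms exploit this asymmetry.

Our first algorithm, \RG, is deterministic and achieves ratio $(p+1)^2/p+\eps$ on every $p$-system. Non-monotonicity is harmful only if some element is selected too often. The algorithm therefore moves a small budget of prices onto the elements that are selected most often, and the prices it collects make up for the harm.

Our second algorithm, \PS, achieves ratio $p+O(1)$ in one random-order pass. For large $p$ this is better than all previous \emph{offline} guarantees for non-monotone objectives on $p$-systems. The algorithm builds $\Theta(p)$ solutions, each from a $\Theta(1/p)$ fraction of the stream. If an absent element would have entered one of these solutions with margin $\xi$, then with probability $2/p$ it is later stored and offered at price $\xi/2$. Should a later solution take it, the price repays the earlier loss in expectation. The losses that are never repaid form a geometric series.

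We complement the algorithms by showing that no ratio below $p+1$ is possible with subexponentially many queries. The optimal offline ratio thus lies between $p+1$ and $p+2+1/p$, for $p$-systems and $p$-extendible systems alike.

\paragraph{Organization.}
Section~\ref{sec:related} compares our results with earlier work and credits the ideas we borrow. Section~\ref{sec:prelim} gives definitions. Section~\ref{sec:main} states our theorems and proves them: the offline result in Section~\ref{sec:offline}, the streaming result in Section~\ref{sec:stream}, and the hardness result in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists what remains open.

\section{Related Work}\label{sec:related}

Throughout, $n$ is the size of the ground set and $k$ is the size of the largest feasible set.

The first offline algorithm for non-monotone objectives on $p$-systems is due to Gupta et al.~\cite{GRST10}. It alternates greedy with unconstrained maximization and has ratio about $3p$. This was improved to about $2p$~\cite{MBK16} and then to $p+O(\sqrt p)$~\cite{FHK17}. Growing several disjoint solutions at once~\cite{FHK23} and randomly rejecting greedy choices~\cite{HCZ21} also give $p+O(\sqrt p)$. All these methods keep each element out of most solutions by force. Limiting the frequency of each element to $x$ in this way leads to bounds of roughly $(p+1/x)/(1-x)$, which is at least $(1+\sqrt p)^2$. On $p$-extendible systems the terms $p$ and $1/x$ can be merged, which gives $(p+1)^2/p$~\cite{FHK17,HKFK22,FHK23}.

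The best previous hardness for both classes is $(1-e^{-1/p})^{-1}\approx p+1/2$~\cite{FHK17,FHK23}. Narrower classes, such as intersections of $p$ matroids, admit coefficients of $p$ below one~\cite{FW26,ST26}. Table~\ref{tab:offline} summarizes the offline results.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Result} & \textbf{Constraint} & \textbf{Approx.\ Ratio} & \textbf{Reference}\\
\midrule
Deterministic & $p$-system & $\approx 3p$ & \cite{GRST10}\\
Deterministic & $p$-system & $\approx 2p$ & \cite{MBK16}\\
Deterministic & $p$-system & $p+O(\sqrt p)$ & \cite{FHK17,FHK23}\\
Randomized & $p$-system & $(1+\sqrt p)^2$ & \cite{HCZ21}\\
Randomized or deterministic & $p$-extendible & $p+2+1/p$ & \cite{HKFK22,FHK23}\\
Hardness & $p$-extendible & $\approx p+1/2$ & \cite{FHK17,FHK23}\\
\midrule
Deterministic & $p$-system & $p+2+1/p+\eps$ & Theorem~\ref{thm:offline}\\
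Hardness & $p$-extendible & $p+1-\eps$ & Theorem~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\caption{Offline maximization of non-negative submodular functions.}\label{tab:offline}
\end{table}

In adversarial-order streams, Haba et al.~\cite{HKFK20} obtain ratio $O(p^2\log p)$ on $p$-systems. Buchbinder, Feldman, Liu and Sarkar~\cite{BFLS26} prove the lower bound $\Omega(p^2)$ mentioned above. For random order, they build a greedy solution from a prefix of the stream and use it to filter the remaining elements. This gives about $2p$ in polynomial time, and $p+2$ in time exponential in $k$.

The work closest to our streaming result is that of Aggarwal~\cite{Agg26}. He builds a sequence of such solutions, keeps all their filters active, and obtains the coefficient $e/(e-1)$. He obtains the coefficient one for subclasses with a bounded-exchange property. He also shows that for fixed $p\ge2$, every ratio below $p$ requires $\Omega(n)$ memory, regardless of running time. See Table~\ref{tab:stream}.

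\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
\textbf{Order} & \textbf{Time} & \textbf{Monotone} & \textbf{Non-monotone} & \textbf{Reference}\\
\midrule
Adversarial & Polynomial & $O(p^2\log p)$ & $O(p^2\log p)$ & \cite{HKFK20}\\
Random & Exponential in $k$ & $p+2$ & $p+2$ & \cite{BFLS26}\\
Random & Exponential in $k$ & $p+1+\frac1{e-1}$ & $p+O(\sqrt p)$ & \cite{Agg26}\\
Random & Polynomial & $2p+2$ & $2p+O(\sqrt p)$ & \cite{BFLS26}\\
Random & Polynomial & $\frac{e}{e-1}(p+1)$ & $\frac{e}{e-1}p+O(\sqrt p)$ & \cite{Agg26}\\
\midrule
Random & Polynomial & $p+O(1)$ & $p+O(1)$ & Theorem~\ref{thm:stream}\\
\bottomrule
\end{tabular}
\caption{One-pass algorithms for $p$-systems with memory nearly linear in $k$. Terms in $\eps$ are omitted.}\label{tab:stream}
\end{table}

Our proofs use several known ideas. The counting argument for greedy on $p$-systems is classical~\cite{Jen76,FNW78,GRST10}. Converting an approximation algorithm into a distribution over solutions with small marginals is the theme of Carr and Vempala~\cite{CV02}, and we do this with multiplicative weights~\cite{AHK12}. Distributions with small marginals were used to derandomize non-monotone maximization in~\cite{BF18}.

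The streaming algorithm uses threshold greedy~\cite{BV14} and filters built from samples~\cite{KMVV15,BFLS26}. Consulting all earlier filters, and comparing with an execution that omits one element, appear in~\cite{Agg26}. Offering selected elements again goes back to~\cite{ASS19,LRVZ21}. Our hardness instance combines the constraint of~\cite{FHK17}, an objective in the style of~\cite{OV11}, and the smoothing lemma of~\cite{Von13}. The new ingredients are the two pricing schemes and their analyses.

\section{Preliminaries}\label{sec:prelim}

Let $\cN$ be a ground set of $n\ge2$ elements. We write $S+u$ for $S\cup\{u\}$ and $f(u\mid S)$ for $f(S+u)-f(S)$. A function $f\colon2^\cN\to\mathbb R$ is \emph{submodular} if $f(u\mid A)\ge f(u\mid B)$ whenever $A\subseteq B$ and $u\notin B$. Our objective $f$ is non-negative and submodular, and need not be monotone. For $c\colon\cN\to\mathbb R$ we write $c(S)=\sum_{u\in S}c(u)$.

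An \emph{independence system} is a non-empty family $\cI\subseteq2^\cN$ that is closed under taking subsets. Its members are called \emph{independent}. A \emph{base} of $X\subseteq\cN$ is a maximal independent subset of $X$. For an integer $p\ge1$, the family is a \emph{$p$-system} if, for every $X$, the sizes of any two bases of $X$ are within a factor of $p$. We use this only in the following form:
\begin{equation}\label{eq:psystem}
\text{if $A,B\in\cI$ and $A+u\notin\cI$ for every $u\in B$, then $|B|\le p|A|$.}
\end{equation}
This holds because $A$ is a base of $A\cup B$, and $B$ extends to a base of the same set.

The family is \emph{$p$-extendible} if, whenever $C\subseteq D\in\cI$, $u\notin D$ and $C+u\in\cI$, there is a set $Y\subseteq D\setminus C$ with $|Y|\le p$ and $(D\setminus Y)+u\in\cI$. Every $p$-extendible system is a $p$-system.

We wish to maximize $f$ over $\cI$, given a value oracle and an independence oracle. Let $\OPT$ be an optimal set. An algorithm has \emph{approximation ratio} $\alpha$ if it returns an independent set $S$ with $\E[f(S)]\ge f(\OPT)/\alpha$. Our algorithms discard dependent singletons, so in their analysis we assume that $\{u\}\in\cI$ for all $u$. The notation $\tilde O$ hides logarithmic factors.

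In the \emph{random-order streaming model}, the elements arrive one at a time in a uniformly random order. The algorithm knows $n$, $p$ and an upper bound $k\ge2$ on the size of independent sets. It may query only sets formed from stored elements and the current element. Memory is the number of stored elements and numbers.

We may assume that the elements have independent uniform \emph{arrival times} in $[0,1)$ and arrive in order of time. The algorithm generates these times itself: if the last time was $t$ and $m$ elements remain, then the next time is the minimum of $m$ independent uniform points of $[t,1)$.

\section{Main Results}\label{sec:main}

We prove the following three theorems.

\begin{theorem}\label{thm:offline}
For every $\eps\in(0,1]$, there is a deterministic algorithm with approximation ratio $\frac{(p+1)^2}{p}+\eps$ for maximizing a non-negative submodular function over a $p$-system. It consists of a binary search over calls to \RG, and makes $\tilde O(nkp/\eps^2)$ oracle queries.
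\end{theorem}

\begin{theorem}\label{thm:stream}
In one pass over a random-order stream, \PS{} achieves approximation ratio $p+O(1)$ for maximizing a non-negative submodular function over a $p$-system. It runs in polynomial time, uses $O(kp^5\log k)$ memory, and makes $\tilde O(np+kp^7)$ oracle queries.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix an integer $p\ge1$ and $\eps>0$. No randomized algorithm that makes $2^{o(n)}$ oracle queries has approximation ratio $p+1-\eps$ for maximizing a non-negative submodular function over a $p$-extendible system.
\end{theorem}

Theorem~\ref{thm:hard} shows that both algorithms are optimal up to an additive constant. For the streaming algorithm this remains true among algorithms with unbounded running time, by the memory lower bound of~\cite{Agg26}. The explicit ratio that we prove in Theorem~\ref{thm:stream} is $\max\{p+3,104\}+115$. We have not optimized this constant.

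As in~\cite{HKFK22}, non-monotonicity enters through the following lemma.

\begin{lemma}[Lemma 2.2 of~\cite{BFNS14}]\label{lem:bfns}
Let $g$ be a non-negative submodular function, and let $S$ be a random set with $\Pr[u\in S]\le x$ for every element $u$. Then $\E[g(S)]\ge(1-x)\,g(\varnothing)$.
\end{lemma}

Applying the lemma to $g(S)=f(S\cup\OPT)$ gives
\begin{equation}\label{eq:union}
\E[f(S\cup\OPT)]\ge(1-x)\,f(\OPT).
\end{equation}
We always take $S$ to be a uniformly random one of the solutions that the algorithm builds.

\subsection{Offline Algorithm: \RG}\label{sec:offline}

The basic subroutine is Algorithm~\ref{alg:pg}, the greedy algorithm with prices $c\colon\cN\to\mathbb R_{\ge0}$. We call $f(u\mid S)-c(u)$ the \emph{bid} of $u$.

\begin{algorithm}[ht]
\caption{\PG$(c)$}\label{alg:pg}
\DontPrintSemicolon
Let $S\gets\varnothing$.\;
\While{some $u\notin S$ satisfies $S+u\in\cI$ and $f(u\mid S)>c(u)$}{
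Add to $S$ such an element with the largest bid $f(u\mid S)-c(u)$.\;
}
\Return{$S$}.
\end{algorithm}

The next lemma is the asymmetry described in the introduction. The total price is lost once, while the price paid is gained $p+1$ times.

\begin{lemma}\label{lem:priced}
The output $S$ of \PG$(c)$ satisfies
\[
(p+1)\,f(S)\ge f(S\cup\OPT)+(p+1)\,c(S)-c(\cN).
\]
\end{lemma}
\begin{proof}
Let $s_1,\dots,s_t$ be the elements of $S$ in order of selection, and let $b_i>0$ be the bid of $s_i$ when it was selected. The element $s_{i+1}$ was a candidate in step $i$, and by submodularity its bid then was at least $b_{i+1}$. Hence $b_1\ge\dots\ge b_t$. For $y>0$, define
\[
A_y=\{s_i: b_i\ge y\},\qquad O_y=\{u\in\OPT\setminus S: f(u\mid S)-c(u)\ge y\}.
\]
The set $A_y$ is a prefix of the greedy solution. Suppose that $A_y+u\in\cI$ for some $u\in O_y$. The bid of $u$ at $A_y$ is at least $y$, so after building $A_y$ the algorithm would have selected another element with bid at least $y$. This contradicts the definition of $A_y$. Thus \eqref{eq:psystem} gives $|O_y|\le p|A_y|$. Integrating over $y>0$, we get
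\[
\sum_{u\in\OPT\setminus S}\bigl(f(u\mid S)-c(u)\bigr)
\le\int_0^\infty|O_y|\,dy
\le p\sum_{i=1}^t b_i
\le p\bigl(f(S)-c(S)\bigr),
\]
where the last step uses $f(\varnothing)\ge0$. By submodularity and $c\ge0$, the leftmost side is at least $f(S\cup\OPT)-f(S)-\bigl(c(\cN)-c(S)\bigr)$. Rearranging proves the lemma.
\end{proof}

Suppose that we compute many solutions, and that the most frequent element belongs to a fraction $x$ of them. By \eqref{eq:union}, non-monotonicity costs at most $x f(\OPT)$ on average. If a price of $f(\OPT)/(p+1)$ were placed on this element, then the term $(p+1)c(S)$ would earn exactly $x f(\OPT)$ on average. We do not know this element in advance, and it depends on the prices. Algorithm~\ref{alg:rg} tracks it using multiplicative weights. It takes a guess $v>0$ for $f(\OPT)$ and a parameter $\eta\in(0,1/32]$.

\begin{algorithm}[ht]
\caption{\RG$(v,\eta)$}\label{alg:rg}
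\DontPrintSemicolon
Let $C\gets\frac{(1+\eta)v}{p+1}$, $T\gets\lceil(p+1)\eta^{-2}\ln n\rceil$, and $z(u)\gets1$ for every $u\in\cN$.\;
\For{$t=1$ \KwTo $T$}{
Let $c_t(u)\gets C\cdot z(u)/z(\cN)$ for every $u\in\cN$.\;
Let $S_t\gets\PG(c_t)$.\;
Multiply $z(u)$ by $1+\eta$ for every $u\in S_t$.\;
}
\Return{the most valuable of $S_1,\dots,S_T$}.
\end{algorithm}

\begin{lemma}\label{lem:mw}
Let $x=\max_{u\in\cN}\frac1T|\{t:u\in S_t\}|$. Then
$\frac1T\sum_{t=1}^T c_t(S_t)\ge C\bigl(\frac{x}{1+\eta}-\frac{\eta}{p+1}\bigr)$.
\end{lemma}
\begin{proof}
Iteration $t$ multiplies $z(\cN)$ by $1+\eta\,c_t(S_t)/C\le\exp(\eta\,c_t(S_t)/C)$. Initially $z(\cN)=n$, and at the end some element has weight $(1+\eta)^{xT}$. Therefore
\[
xT\ln(1+\eta)\le\ln n+\frac\eta C\sum_{t=1}^T c_t(S_t).
\]
Divide by $\eta T$, and use $\ln(1+\eta)\ge\frac\eta{1+\eta}$ and $\frac{\ln n}{\eta T}\le\frac{\eta}{p+1}$.
\end{proof}

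\begin{corollary}\label{cor:success}
If $v\le f(\OPT)$, then \RG$(v,\eta)$ returns a set of value at least $\frac{p-3\eta}{(p+1)^2}\,v$.
\end{corollary}
\begin{proof}
Average Lemma~\ref{lem:priced} over $t$, noting that $c_t(\cN)=C$. By \eqref{eq:union} and Lemma~\ref{lem:mw},
\begin{align*}
\frac{p+1}{T}\sum_{t=1}^Tf(S_t)
&\ge(1-x)f(\OPT)+(p+1)\,C\Bigl(\frac{x}{1+\eta}-\frac\eta{p+1}\Bigr)-C\\
&=(1-x)f(\OPT)+xv-\frac{(1+\eta)^2}{p+1}\,v\\
&\ge v-\frac{1+3\eta}{p+1}\,v=\frac{p-3\eta}{p+1}\,v.\qedhere
\end{align*}
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:offline}.}

Let $\eta=\eps/32$, and let $M$ be the largest value of an independent set of size at most one. Non-negative submodular functions are subadditive, so $M\le f(\OPT)\le nM$. If $M=0$, then every solution is optimal. Otherwise, let $v_i=M(1+\eta/p)^i$, and let $I=O(p\eps^{-1}\log n)$ be the first index with $v_I>nM$.

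Call $i$ \emph{successful} if \RG$(v_i,\eta)$ returns a set of value at least $\frac{p-3\eta}{(p+1)^2}v_i$. By Corollary~\ref{cor:success}, the index $0$ is successful, and every unsuccessful index $i$ has $v_i>f(\OPT)$. Binary search finds, in $O(\log I)$ calls, a successful index $i$ such that $i+1$ is unsuccessful or equals $I$. In both cases $v_{i+1}>f(\OPT)$. The set computed for $i$ therefore has approximation ratio at most
\[
\frac{(p+1)^2}{p}\cdot\frac{1+\eta/p}{1-3\eta/p}
\le\frac{(p+1)^2}{p}\Bigl(1+\frac{8\eta}{p}\Bigr)
\le\frac{(p+1)^2}{p}+\eps.
\]
Each call runs \PG{} $T=O(p\eps^{-2}\log n)$ times, and each run makes $O(nk)$ queries. \qed

\subsection{Streaming Algorithm}\label{sec:stream}

A $p$-system is also a $p'$-system for every $p'\ge p$. By increasing $p$ to at most $\max\{p+3,104\}$, we may assume that $p=4R$ for an integer $R\ge26$. Set
\[
\gamma=\frac{p}{p+1},\qquad L=\lceil(p+1)\ln k\rceil,\qquad\delta=\frac1{p(L+1)},
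\]
and note that $\gamma^L\le1/k$. We cut the time interval $[0,1)$ into $R$ \emph{rounds} of length $4/p$. Each round consists of the following windows, in this order:
\begin{itemize}
\item a \emph{fixed-price window} of length $2/p$;
\item a \emph{half-price window} of length $1/p$;
\item \emph{scan windows} $0,1,\dots,L$, each of length $\delta$.
\end{itemize}

Some of the elements that arrive in the first two windows are admitted to a \emph{pool}. An element $u$ admitted in a fixed-price window receives a constant price. An element $u$ admitted in a half-price window has price $f(u\mid S)/2$ when the current solution is $S$. Elements that arrive in scan windows have price zero. As before, the \emph{bid} of $u$ at $S$ is $f(u\mid S)$ minus its price. In all three cases, the bid can only decrease as $S$ grows.

During the scan windows of round $r$, Algorithm~\ref{alg:build} builds a solution $S_r$ by threshold greedy on the bids. The elements of $S_r$ are said to be \emph{selected} in round $r$, and each \emph{pays} its price at the moment of selection. This price is non-negative, because a selected element has a positive bid. We store the \emph{record} of the round, which consists of the nested sets $A_{r,0}\subseteq\dots\subseteq A_{r,L}=S_r$ and the thresholds $\theta_{r,0},\dots,\theta_{r,L}$.

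\begin{algorithm}[ht]
\caption{\Build$(r)$}\label{alg:build}
\DontPrintSemicolon
Let $S\gets\varnothing$, $A_{r,0}\gets\varnothing$ and $\theta_{r,0}\gets0$.\;
Among the pool and the elements arriving in scan window $0$, find an element with the largest bid at $\varnothing$, breaking ties by arrival time.\;
\lIf{there is such an element and its bid is positive}{add it to $S$ and let $\theta_{r,0}$ be its bid.}
\For{$\ell=1$ \KwTo $L$}{
Let $\theta_{r,\ell}\gets\gamma^\ell\theta_{r,0}$.\;
\For{each pool element $u\notin S$ in order of arrival, and then each $u$ arriving in scan window $\ell$}{
\lIf{$S+u\in\cI$ and the bid of $u$ at $S$ exceeds $\theta_{r,\ell}$}{add $u$ to $S$.}
}
Let $A_{r,\ell}\gets S$.\;
}
\Return{$S$}.
\end{algorithm}

The record of a round measures how much that round missed an absent element. For $u\notin S_r$, let $j_r(u)$ be the largest $\ell$ with $A_{r,\ell}+u\in\cI$. It exists because $A_{r,0}=\varnothing$. Define
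\[
m_r(u)=f\bigl(u\mid A_{r,j_r(u)}\bigr),\qquad
t_r(u)=\theta_{r,j_r(u)},\qquad
\xi_r(u)=\max\{0,\,m_r(u)-t_r(u)\}.
\]
We call $\xi_r(u)$ the \emph{excess} of $u$ in round $r$, and set $\xi_r(u)=0$ for $u\in S_r$. Excesses determine which elements are admitted to the pool, and at what price. The full algorithm is Algorithm~\ref{alg:ps}.

\begin{algorithm}[ht]
\caption{\PS}\label{alg:ps}
\DontPrintSemicolon
Start with an empty pool.\;
\For{$r=1$ \KwTo $R$}{
\For{each $u$ arriving in the fixed-price window}{
\lIf{$r\ge2$ and $\xi_{r-1}(u)>0$}{admit $u$ at the fixed price $\xi_{r-1}(u)/2$.}
}
\For{each $u$ arriving in the half-price window}{
\lIf{$\xi_{r'}(u)>0$ for some $r'<r$}{admit $u$ at half price.}
}
Let $S_r\gets\Build(r)$, and store the record of the round.\;
Remove from the pool all half-price elements and all elements of $S_r$.\;
\For{each $u\in S_r$}{
Draw a new uniform arrival time for $u$. If it falls in a later round, then process $u$ again at that time, as if it arrived from the stream.\;
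}
}
\Return{the most valuable of $S_1,\dots,S_R$}.
\end{algorithm}

A fixed-price element stays in the pool until it is selected, while a half-price element stays for one round. We first analyze the algorithm with no limit on the size of the pool, and add a limit in Section~\ref{sec:proofstream}.

Order $\OPT$ arbitrarily, and let $w(u)$ be the marginal gain of $u\in\OPT$ with respect to its predecessors. Optimality and submodularity give $w(u)\ge f(u\mid\OPT\setminus\{u\})\ge0$. Moreover, $w(\OPT)=f(\OPT)-f(\varnothing)\le f(\OPT)$. Define the \emph{loss} of $u\in\OPT$ in round $r$ by
\[
\lambda_r(u)=\max\bigl\{0,\ \min\{w(u),m_r(u)\}-t_r(u)\bigr\}\quad\text{if $u\notin S_r$},
\]
and by $\lambda_r(u)=0$ if $u\in S_r$. Since thresholds are non-negative,
\begin{equation}\label{eq:lossbound}
\lambda_r(u)\le\min\{w(u),\xi_r(u)\}.
\end{equation}
Let $\pi_r$ be the total price paid in round $r$. The following deterministic bound is the streaming counterpart of Lemma~\ref{lem:priced}.

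\begin{lemma}\label{lem:round}
In every round $r$,
\[
(p+3)\,f(S_r)\ge f(S_r\cup\OPT)+p\,\pi_r-\sum_{u\in\OPT}\lambda_r(u).
\]
\end{lemma}
\begin{proof}
We omit the index $r$. Let $b$ be the sum of the bids of the elements of $S$ at their times of selection. Then $b=f(S)-f(\varnothing)-\pi\le f(S)-\pi$.

Add the elements of $\OPT\setminus S$ to $S$ in the fixed order. By submodularity, the gain of $u$ is at most $w(u)$ and at most $m(u)$. Hence
\[
f(S\cup\OPT)-f(S)\le\sum_{u\in\OPT\setminus S}\min\{w(u),m(u)\}\le\sum_{u\in\OPT\setminus S}t(u)+\sum_{u\in\OPT}\lambda(u).
\]
It therefore suffices to prove that $\sum_{u\in\OPT\setminus S}t(u)\le(p+2)\,b$. This is trivial if $\theta_0=0$, so assume $\theta_0>0$. The first selected element has bid $\theta_0$, and so $b\ge\theta_0$. Thus the elements with $j(u)=L$ contribute at most $k\theta_L\le\theta_0\le b$.

Let $Q=\{u\in\OPT\setminus S:j(u)<L\}$. For $y\in(0,\theta_1]$, let $\ell\ge1$ be the largest index with $\theta_\ell\ge y$. Every $u\in Q$ with $\gamma\,t(u)=\theta_{j(u)+1}\ge y$ has $j(u)<\ell$, and hence $A_\ell+u\notin\cI$. By \eqref{eq:psystem}, there are at most $p|A_\ell|$ such elements. Every element of $A_\ell$ was selected with a bid of at least $\theta_\ell\ge y$. Therefore
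\[
|\{u\in Q:\gamma\,t(u)\ge y\}|\le p\cdot|\{s\in S:\text{$s$ was selected with bid at least $y$}\}|.
\]
For $y>\theta_1$ the left side is zero. Integrating over $y>0$ gives $\gamma\sum_{u\in Q}t(u)\le pb$, that is, $\sum_{u\in Q}t(u)\le(p+1)\,b$.
\end{proof}

We now turn to the randomness. Imagine that every element $u$ draws in advance an infinite sequence $\tau_u^1,\tau_u^2,\dots$ of independent uniform times. The first is its arrival time in the stream, and $\tau_u^{i+1}$ is the time it draws after its $i$th selection. The first \emph{life} of $u$ starts with round $1$. A life ends with the round in which $u$ is selected, and the next life starts with the following round. In its $i$th life, $u$ arrives at most once. It arrives at time $\tau_u^i$, unless that time precedes the start of the life.

\begin{lemma}\label{lem:lives}
In expectation, each element is selected at most $e-1$ times and has at most $e$ lives.
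\end{lemma}
\begin{proof}
If $u$ is selected at least $i$ times, then $\tau_u^1<\dots<\tau_u^i$. This event has probability $1/i!$, and $\sum_{i\ge1}1/i!=e-1$. The number of lives is at most one more than the number of selections.
\end{proof}

Fix an element $u$ and an index $i$, and condition on all times other than $\tau_u^i$. This determines whether the $i$th life of $u$ takes place and, if so, its first round $r_0$. The time $\tau_u^i$ is still uniform. The \emph{reference execution} for this life is the execution in which $u$ does not arrive from round $r_0$ onward. It is determined by the conditioning. We mark its quantities with a bar and omit the argument $u$, writing $\bar A_{r,\ell}$, $\bar j_r$, $\bar m_r$, $\bar t_r$ and $\bar\xi_r$.

\begin{lemma}\label{lem:reference}
Let $r\ge r_0$, and suppose that $u$ is not selected in rounds $r_0,\dots,r-1$ of the real execution.
\begin{enumerate}
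\item[(a)] The real and reference executions have the same records for all rounds before $r$. If $u\notin S_r$, then they also have the same record for round $r$.
\item[(b)] Suppose that $u$ is in the pool when \Build$(r)$ starts, or arrives in scan window $\bar j_r$ of round $r$. Suppose also that its bid at $\bar A_{r,\bar j_r}$ exceeds $\bar t_r$. Then $u$ is selected in round $r$, with a marginal gain of at least $\bar m_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The admission and the price of an element depend only on that element, its arrival time, the earlier records and the current solution. In \Build, an element affects neither the thresholds nor the solution unless it is selected. Hence the two executions treat all other elements identically until the moment at which $u$ is selected. This proves (a).

For (b), let $j=\bar j_r$. If $j=0$, then the bid of $u$ at $\varnothing$ exceeds $\bar\theta_{r,0}$. It is thus positive and larger than all competing bids, so $u$ is selected first, with gain $\bar m_r$.

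Now let $j\ge1$. Until $u$ is selected or iteration $j$ ends, the real solution $S$ is a subset of $\bar A_{r,j}$. If $u$ has not been selected earlier, then it is examined in iteration $j$. At that moment $S+u\in\cI$, and the bid of $u$ at $S$ is at least its bid at $\bar A_{r,j}$, which exceeds $\bar\theta_{r,j}$. So $u$ is selected in iteration $j$ or earlier, when $S\subseteq\bar A_{r,j}$. By submodularity, its gain is at least $\bar m_r$.
\end{proof}

The next proposition is the main step of the analysis. An optimal element is absent from most rounds, and it may incur a loss of $w(u)$ in each of them. Nevertheless, its prices repay all but $O(w(u))$ of its total loss. We defer the proof to Section~\ref{sec:repay}.

\begin{proposition}\label{prop:repay}
Let $u\in\OPT$, and let $\pi(u)$ be the total price that $u$ pays in all rounds. Then
\[
\E\Bigl[\sum_{r=1}^R\lambda_r(u)\Bigr]\le p\cdot\E[\pi(u)]+4e\cdot w(u).
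\]
\end{proposition}

It remains to bound the size of the pool.

\begin{lemma}\label{lem:pool}
The expected number of elements that are admitted to the pool in their first life is at most $Rk/\delta$.
\end{lemma}
\begin{proof}
Fix $u$, and consider the reference execution for its first life. If $u$ is admitted in this life, then it has positive excess in some round that ended before its arrival. By Lemma~\ref{lem:reference}(a), we then have $\bar\xi_r>0$ for some $r$.

Now fix $r$, and condition on a reference execution with $\bar\xi_r>0$. With probability $\delta$, the time $\tau_u^1$ falls in scan window $\bar j_r$ of round $r$. Then $u$ has price zero, and its bid at $\bar A_{r,\bar j_r}$ is $\bar m_r>\bar t_r$. By Lemma~\ref{lem:reference}(b), $u\in S_r$. Thus $\Pr[\bar\xi_r>0]\le\Pr[u\in S_r]/\delta$. Summing over $u$ and $r$, and using $|S_r|\le k$, proves the lemma.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:stream}.}\label{sec:proofstream}

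Sum Lemma~\ref{lem:round} over all rounds and take expectations. Prices are non-negative, so $\sum_r\pi_r\ge\sum_{u\in\OPT}\pi(u)$. Proposition~\ref{prop:repay} therefore gives
\[
(p+3)\sum_{r=1}^R\E[f(S_r)]\ge\sum_{r=1}^R\E[f(S_r\cup\OPT)]-4e\cdot f(\OPT).
\]
By Lemma~\ref{lem:lives}, each element belongs to the solution of a uniformly random round with probability at most $(e-1)/R$. By \eqref{eq:union}, the sum on the right is at least $(R-e+1)f(\OPT)$. Since $5e-1<13$,
\[
\E\Bigl[\max_r f(S_r)\Bigr]\ge\frac{R-13}{R\,(p+3)}\,f(\OPT).
\]
As $p=4R$ and $R\ge26$, the approximation ratio is at most
\[
\frac{R\,(4R+3)}{R-13}=4R+55+\frac{715}{R-13}\le p+110.
\]

To bound the memory in every execution, we stop and return $\varnothing$ if more than $p^2Rk/\delta$ elements are admitted in their first life. By Lemma~\ref{lem:pool} and Markov's inequality, this happens with probability at most $1/p^2$. The expected value thus drops by at most $f(\OPT)/p^2$. For $p\ge104$ we have $\frac1{p+110}-\frac1{p^2}\ge\frac1{p+115}$, so the ratio is at most $p+115$. In terms of the original value of $p$, this is at most $\max\{p+3,104\}+115$.

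The records occupy $O(R(k+L))$ memory. They already contain every element that is past its first life. The other elements of the pool number at most $p^2Rk/\delta=O(kp^5\log k)$.

There are at most $n+Rk$ arrivals. For each arrival we compute at most $R$ excesses, and each takes $O(\log L)$ queries by binary search on the nested sets. The pool is scanned $R(L+1)$ times. The total number of queries is therefore $\tilde O(np+kp^7)$, and all other work takes polynomial time. \qed

\subsubsection{Proof of Proposition~\ref{prop:repay}.}\label{sec:repay}

Write $w=w(u)$. Fix $i$, condition on all times other than $\tau=\tau_u^i$, and suppose that the $i$th life of $u$ takes place and starts with round $r_0$. Let $\pi^i$ be the price that $u$ pays in this life, with $\pi^i=0$ if it is not selected. Let $\bar\lambda_r$ be the loss of $u$ in round $r$ of the reference execution. Below, all rounds lie between $r_0$ and $R$.

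In every round of this life in which $u$ is not selected, its real loss equals $\bar\lambda_r$ by Lemma~\ref{lem:reference}(a). In a round in which it is selected, its loss is zero. So its total real loss in this life is at most $\sum_r\bar\lambda_r$, whatever the value of $\tau$. We show that
\begin{equation}\label{eq:life}
\sum_{r=r_0}^R\bar\lambda_r\le p\cdot\E_\tau[\pi^i]+4w.
\end{equation}
The proposition then follows by removing the conditioning and summing over $i$, since $u$ has at most $e$ lives in expectation.

Call a round $r$ \emph{costly} if $\bar\lambda_r>0$. By \eqref{eq:lossbound}, a costly round has $\bar\xi_r>0$. Call a costly round \emph{high} if $\bar m_r>2w$, and \emph{low} otherwise. We assign to most costly rounds $r$ a window $W_r$ such that
\begin{equation}\label{eq:window}
\E_\tau\bigl[\pi^i\cdot\mathbf 1[\tau\in W_r]\bigr]\ge\bar\lambda_r/p.
\end{equation}

\paragraph{Case 1: $r$ is high and is not the first costly round.}
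Let $W_r$ be the half-price window of round $r$, and suppose that $\tau\in W_r$. The earlier rounds agree with the reference execution, and $u$ has positive excess in one of them. Hence $u$ is admitted at half price. Since $\bar\lambda_r>0$, we have $\bar t_r<w<\bar m_r/2$. So the bid of $u$ at $\bar A_{r,\bar j_r}$, which is $\bar m_r/2$, exceeds $\bar t_r$. By Lemma~\ref{lem:reference}(b), $u$ is selected and pays at least $\bar m_r/2>w\ge\bar\lambda_r$. The window has length $1/p$, so \eqref{eq:window} holds.

\paragraph{Case 2: $r$ is low and $\bar\xi_{r'}>\bar\xi_r/2$ for some $r'>r$.}
Let $W_r$ be the fixed-price window of round $r+1$, and suppose that $\tau\in W_r$. Then $u$ is admitted at price $\bar\xi_r/2$, and it stays in the pool until it is selected. If it is not selected before round $r'$, then its bid at $\bar A_{r',\bar j_{r'}}$ is
\[
\bar m_{r'}-\bar\xi_r/2>\bar m_{r'}-\bar\xi_{r'}=\bar t_{r'},
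\]
and Lemma~\ref{lem:reference}(b) shows that it is selected in round $r'$. Either way, it pays $\bar\xi_r/2\ge\bar\lambda_r/2$. The window has length $2/p$, so \eqref{eq:window} holds.

\medskip
The windows assigned to different rounds are disjoint, and $\pi^i\ge0$. Hence the rounds covered by the two cases have total loss at most $p\cdot\E_\tau[\pi^i]$.

At most one high round is not covered, and its loss is at most $w$. Let $r_1<r_2<\cdots$ be the low rounds that are not covered. Then $\bar\xi_{r_1}\le\bar m_{r_1}\le2w$. Since Case~2 does not apply to these rounds, $\bar\xi_{r_{a+1}}\le\bar\xi_{r_a}/2$ for every $a$. By \eqref{eq:lossbound}, their total loss is at most
\[
w+\sum_{a\ge2}\bar\xi_{r_a}\le w+\Bigl(w+\frac w2+\frac w4+\cdots\Bigr)=3w.
\]
This proves \eqref{eq:life}. \qed

\subsection{Inapproximability}\label{sec:hard}

The \emph{multilinear extension} of $\phi\colon2^X\to\mathbb R$ maps $x\in[0,1]^X$ to the expected value of $\phi$ on a random set that contains each $i\in X$ independently with probability $x_i$. We use the following result of Vondr\'ak.

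\begin{lemma}[Lemmas 3.1 and 3.2 of~\cite{Von13}]\label{lem:smooth}
Let $\phi\colon2^X\to\mathbb R_{\ge0}$ be submodular and invariant under a group $G$ of permutations of $X$. Let $F$ be its multilinear extension, and let $\bar x$ denote the average of the images of $x$ under $G$. For every $\beta>0$, there are $\rho>0$ and $\hat F\colon[0,1]^X\to\mathbb R_{\ge0}$ such that:
\begin{enumerate}
\item[(i)] $|\hat F(x)-F(x)|\le\beta$ for all $x$.
\item[(ii)] $\hat F(x)=\hat F(\bar x)$ whenever $\|x-\bar x\|_2^2\le\rho$.
\item[(iii)] Replace each $i\in X$ by a cluster of $s$ elements, for any $s\ge1$, and let $x(S)_i$ be the fraction of this cluster that belongs to $S$. Then $S\mapsto\hat F(x(S))$ is submodular.
\end{enumerate}
\end{lemma}

Fix $\beta\in(0,1/2)$, and let $J=\lceil8/\beta\rceil$. On $X=\{h_1,\dots,h_J,a_1,\dots,a_J\}$, define
\[
\phi(Y)=\sum_{j=1}^J\Bigl(\frac{\mathbf 1[h_j\in Y]}{pJ}+\mathbf 1[a_j\in Y,\ h_j\notin Y]\Bigr).
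\]
This is a non-negative linear function plus a directed cut function, so it is non-negative and submodular. It is invariant under the group of permutations of the index $j$. Let $\hat F$ and $\rho$ be given by Lemma~\ref{lem:smooth}.

For a large integer $s$, the ground set is the disjoint union of two sets $H$ and $A$, each of size $Js$. Partition them uniformly at random into clusters $H_1,\dots,H_J$ and $A_1,\dots,A_J$ of size $s$, where $H_j$ replaces $h_j$ and $A_j$ replaces $a_j$. The objective is $f(S)=\hat F(x(S))$. Let $\Delta=\lceil\beta s\rceil\le s$ and $B=s/p+\Delta\le2s$. The constraint is
\[
\cI=\{S:\kappa(S)\le B\},\qquad
\kappa(S)=|S\cap A|-\Bigl(1-\frac1p\Bigr)\max\{0,\,|S\cap A_1|-\Delta\}.
\]

\begin{lemma}\label{lem:instance}
The family $\cI$ is a $p$-extendible system, and $f(\OPT)\ge1+\frac1p-2\beta$.
\end{lemma}
\begin{proof}
Adding an element of $A$ increases $\kappa$ by $1$ or by $1/p$, and adding an element of $H$ does not change it. So $\cI$ is closed under taking subsets. Let $C\subseteq D\in\cI$, $u\notin D$ and $C+u\in\cI$. If $D\setminus C$ contains at least $p$ elements of $A$, then removing $p$ of them from $D+u$ gives a set whose $\kappa$ is at most $\kappa(D)$. Otherwise, remove all of them. The remaining set has the same elements of $A$ as $C+u$, so it is independent.

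The set $O=A_1\cup(H\setminus H_1)$ has $\kappa(O)=s/p+(1-1/p)\Delta\le B$. Its value is at least $1+\frac{J-1}{pJ}-\beta\ge1+\frac1p-2\beta$.
\end{proof}

Write $\bar x(S)$ for the average of $x(S)$ over the group. Define $f_0(S)=\hat F(\bar x(S))$ and $\cI_0=\{S:|S\cap A|\le B\}$. Neither depends on the partition. Let $\zeta=\min\{\beta/2,\sqrt{\rho/(2J)}\}$, and call $S$ \emph{typical} if every coordinate of $x(S)$ is within $\zeta$ of the same coordinate of $\bar x(S)$.

\begin{lemma}\label{lem:typical}
If $S$ is typical, then $f(S)=f_0(S)$, and $S\in\cI$ if and only if $S\in\cI_0$. Moreover, every $S\in\cI_0$ has $f_0(S)\le B/s+\beta$.
\end{lemma}
\begin{proof}
The equality $f(S)=f_0(S)$ follows from Lemma~\ref{lem:smooth}(ii). Let $z=|S\cap A|$. If $z\le B$, then $\kappa(S)\le z\le B$. Suppose that $z>B$. Since $S$ is typical, $|S\cap A_1|\le z/J+\beta s/2$, and so
\[
\kappa(S)\ge z-\max\{0,\,z/J-\beta s/2\}.
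\]
If the maximum is zero, then $\kappa(S)\ge z>B$. Otherwise $z>J\beta s/2\ge4s$, and $\kappa(S)\ge z/2>B$.

Finally, let $S\in\cI_0$ and $h=|S\cap H|/(Js)$. Then $F(\bar x(S))=h/p+(1-h)z/s\le B/s$, and Lemma~\ref{lem:smooth}(i) completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:hard}.}

Here $J$ and $\zeta$ are constants, and $n=2Js$. By Hoeffding's inequality for sampling without replacement~\cite{Hoe63}, a fixed set fails to be typical with probability at most $4Je^{-2\zeta^2s}$.

Fix the random choices of an algorithm that makes $2^{o(n)}$ queries, and run it with the oracles for $f_0$ and $\cI_0$. Its queries and its output do not depend on the partition. By a union bound, all of them are typical with probability $1-o(1)$. In that case, by Lemma~\ref{lem:typical}, the run with the oracles for $f$ and $\cI$ is identical. Its output then lies in $\cI_0$ and has value at most $B/s+\beta=\frac1p+2\beta+o(1)$.

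The function $f$ is bounded by a constant, so the remaining event contributes $o(1)$ to the expected value. Hence, for large $s$, there is a partition on which the expected value of the output is at most $\frac1p+3\beta$. By Lemma~\ref{lem:instance}, the approximation ratio is at least
\[
\frac{1+1/p-2\beta}{1/p+3\beta},
\]
which exceeds $p+1-\eps$ when $\beta$ is small enough. \qed

\section{Conclusion}\label{sec:conclusion}

We have shown that the optimal ratio for maximizing a non-negative submodular function over a $p$-system is $p+\Theta(1)$, offline and for polynomial-time algorithms that make one random-order pass. Prices extend the offline guarantee of subsampling from $p$-extendible systems to all $p$-systems, and they remove the constant factor that separated one-pass algorithms from offline greedy.

We have not determined the additive constants. Offline, the optimal ratio lies between $p+1$ and $p+2+1/p$. The additive constant in our streaming bound is large, so the algorithms of~\cite{BFLS26,Agg26} have better guarantees for small $p$. It is open whether one random-order pass can match the optimal offline ratio up to an additive $o(1)$.

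\end{document}
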